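\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\iten}{\backslash}
\newcommand{\tof}{\mathbin{\#_f}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\SSym}{\mathfrak{S}\mathit{Sym}}
\newcommand{\YSym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\field}{\Bbbk}
\newcommand{\GL}{\mathcal{H}_O}
\newcommand{\HGL}{\mathcal{H}_{HO}}
\newcommand{\euler}{\mathbf{e}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\leaf}{{\,|\,}}

\begin{document}

\title[Triangular bases in Hopf algebras]{Triangular bases in Hopf algebras\\ of permutations and trees}
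\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aguiar and Sottile identified the Grossman-Larson Hopf algebras of ordered and
heap-ordered trees with the duals of the associated graded Hopf algebras of the
Loday-Ronco and Malvenuto-Reutenauer Hopf algebras. We derive their two explicit
isomorphisms from the definitions, by applying one short induction to both sides of
each. The proof uses no cofreeness theorem, no formula for the coproduct in the
monomial bases, and no characterization of shuffle Hopf algebras. With other
generators, it also gives an isomorphism for heap-ordered trees in every
characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Grossman and Larson~\cite{GL89} defined cocommutative Hopf algebras $\GL$ and $\HGL$,
spanned by ordered trees and by heap-ordered trees. Their graded dimensions are those
of two later Hopf algebras which are not cocommutative: the Hopf algebra $\YSym$ of
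planar binary trees of Loday and Ronco~\cite{LR98} and the Hopf algebra $\SSym$ of
permutations of Malvenuto and Reutenauer~\cite{MR95}. Aguiar and
Sottile~\cite[Theorems 2.5 and 3.4]{AS} explained this by explicit isomorphisms
\[
 \gr(\YSym)^*\cong\GL \qquad\text{and}\qquad \gr(\SSym)^*\cong\HGL\,,
\]
the second in characteristic $0$. Here $\gr$ refers to the coradical filtration.

The shortest route to these isomorphisms that we know of in the literature passes
through four results, summarized below.

\smallskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|p{8.3cm}|p{4.9cm}}
 & \textbf{Result} & \textbf{Source}\\ \hline\hline
(a) & The coproducts of $\YSym$ and $\SSym$ deconcatenate the monomial bases, so these
      coalgebras are cofree & \cite{ASa,ASb}; dually, \cite{DHNT,HNT05}\\ \hline
(b) & If $H$ is cofree, then $\gr(H)$ is a shuffle Hopf algebra
    & \cite[Propositions 1.4, 1.5]{AS}\\ \hline
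(c) & Irreducible trees freely generate $\GL$ and $\HGL$
    & \cite[Theorems 5.1, 6.3]{GL89}\\ \hline
(d) & In the cocommutative case, the Eulerian idempotent takes free generators to
      primitive free generators & \cite{PR04}; also \cite{ABT,FP,HNT08}\\ \hline\hline
\end{tabular}
\end{center}
\medskip

\noindent
The original paper obtains (c) and (d) for $\HGL$ from two lemmas about a
two-parameter order on trees. General results such as (d) are collected in~\cite{AGGSZ}.

We prove the same two theorems, with the same maps, without quoting any of (a)--(d).
Step (a) is dropped: all we use about the monomial bases is that they are
unitriangular with respect to the fundamental bases, which is true by definition.
Step (b) gives way to the observation that passing to the associated graded algebra
leaves a free algebra unchanged (Lemma~\ref{L:gr}). The freeness statements that remain,
two for each isomorphism, are all instances of Lemma~\ref{L:free}, whose proof is one
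paragraph. Its hypothesis can be read off the defining formulas of the four Hopf
algebras. The outcome is Theorems~\ref{T:ordered} and~\ref{T:heap}. We take for
granted only what is needed to state them, namely that the objects involved are graded
Hopf algebras.

The techniques are classical. Lemma~\ref{L:free} merges a leading-term argument, of the
kind used in~\cite{AS,GL89,PoR}, with the reduction modulo decomposable elements (the
graded Nakayama lemma) that underlies (d). The triangularity it requires of $\YSym^*$
and $\SSym^*$ is a small part of the product formulas of Loday and Ronco~\cite{LR02};
we check that part directly. Our contribution is to notice that this suffices, and that
one argument then serves on both sides.

The same lemma removes the restriction on the characteristic, once the Eulerian
idempotent is replaced by a formula that Lauve and Mastnak~\cite{LM} found for set
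partitions. We have not seen the resulting statement, Theorem~\ref{T:anyfield},
elsewhere. It is not needed for the other two theorems.

\section{Free graded algebras and Hopf algebras}\label{S:free}

We work over an arbitrary field $\field$. A graded algebra or Hopf algebra
$A=\oplus_{n\geq0}A_n$ always has $A_0=\field$ and finite-dimensional components. We
write $A_+=\oplus_{n>0}A_n$, and $A^*$ for the graded dual. The Hopf algebras of
Sections~\ref{S:ordered} and~\ref{S:heap} have integer structure constants, so they are
defined over every field.

\medskip

{\em Triangular bases}. Let $X=\bigsqcup_{n\geq0}X_n$ be a graded monoid with operation
$\iten$, with $X_0=\{1\}$ and each $X_n$ finite. An element $x\neq1$ is
{\em irreducible} if it is not of the form $y\iten z$ with $y,z\neq1$. Assume that $X$
is {\em free}, that is, every element factors uniquely into irreducibles. Assume also
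that each $X_n$ is partially ordered. No compatibility of the orders with $\iten$ is
required.

\begin{defi}\label{D:triangular}
Let $A$ be a graded algebra with a basis $(b_x)_{x\in X}$, where $b_x\in A_n$ for
$x\in X_n$. Let $A_{<x}\subseteq A_n$ be the span of the $b_y$ with $y<x$. The basis is
{\em triangular} if
\[
 b_y\cdot b_z\ \in\ b_{y\iten z}+A_{<y\iten z}\qquad\text{for all }y,z\in X\,.
\]
\end{defi}

\begin{lem}\label{L:free}
Let $(b_x)_{x\in X}$ be a triangular basis of $A$. For each irreducible $x$, let $p_x$
be a homogeneous element of the same degree as $x$ such that
\[
 p_x\ \in\ b_x+A_{<x}+(A_+)^2\,.
\]
Then the elements $p_x$ freely generate the algebra $A$.
\end{lem}

\begin{proof}
Let $B$ be the unital subalgebra they generate. We show that $b_x\in B$ by induction on
the degree $n$ of $x$ and, for fixed $n>0$, on the order of $X_n$. By the induction
hypothesis, $B$ contains
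\[
 N\ :=\ A_{<x}+\sum_{0<i<n}A_i\cdot A_{n-i}\,.
\]
If $x$ is irreducible, then $b_x\equiv p_x$ modulo $N$. If $x=y\iten z$ with
$y,z\neq1$, then $b_x\equiv b_y\cdot b_z\equiv0$ modulo $N$. In both cases $b_x\in B$.
Hence the words of degree $n$ in the $p_x$ span $A_n$. Since $X$ is free, there are
$|X_n|=\dim A_n$ such words, so they form a basis.
\end{proof}

In the applications, the term $A_{<x}$ absorbs the passage to the monomial basis, and
the term $(A_+)^2$ absorbs the Eulerian idempotent.

\medskip

{\em The tensor Hopf algebra}. A graded Hopf algebra is the {\em tensor Hopf algebra}
on a family of homogeneous elements if these are primitive and generate it freely as an
algebra. A degree-preserving bijection between two such families extends uniquely to an
isomorphism of graded algebras. This isomorphism respects the coproducts of the
generators, so it is an isomorphism of Hopf algebras.

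\medskip

{\em The coradical filtration}. Let $H$ be a graded Hopf algebra and $\pi:H\to H_+$ the
projection. The coradical filtration of $H$ is given by $H^{(-1)}=0$ and
\[
 H^{(k)}\ =\ \ker\bigl(\pi^{\otimes(k+1)}\circ\Delta^{(k)}\bigr)\qquad(k\geq0)\,,
\]
where $\Delta^{(k)}:H\to H^{\otimes(k+1)}$ is the iterated coproduct. The operations of
$H$ induce a Hopf algebra structure on $\gr(H)=\oplus_{k\geq0}H^{(k)}/H^{(k-1)}$
\cite[Chapter 5]{Mo93}. It is graded both by $k$, the {\em length}, and by the degree
inherited from $H$. Duals and graded isomorphisms refer to the latter.

A functional $p\in(H^*)_+$ vanishes on $H^{(0)}=\field$, so it induces a functional on
$H^{(1)}/H^{(0)}$. Let $\overline{p}\in\gr(H)^*$ be its extension by zero to the other
lengths.

\begin{lem}\label{L:gr}
If homogeneous elements $p_i$ of positive degree freely generate the algebra $H^*$, then
$\gr(H)^*$ is the tensor Hopf algebra on the elements $\overline{p_i}$.
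\end{lem}

\begin{proof}
Let $I=(H^*)_+$. The definition of $H^{(k)}$ says that it is the annihilator of
$I^{k+1}$. Therefore
\[
 \gr(H)^*\ =\ \bigoplus_{k\geq0}I^k/I^{k+1}\,,
\]
with the product induced by that of $H^*$, and $\overline{p_i}=p_i+I^2$. The words with
at least $k$ letters in the $p_i$ form a basis of $I^k$, so the words with exactly $k$
letters in the $\overline{p_i}$ form a basis of $I^k/I^{k+1}$. Finally, the coproduct
of $\gr(H)^*$ preserves length and the component of length $0$ is $\field$, so all
elements of length $1$ are primitive.
\end{proof}

\section{The Hopf algebras of ordered and planar binary trees}\label{S:ordered}

In this section we exhibit triangular bases of $\GL$ and $\YSym^*$ and deduce the first
isomorphism. The conventions are those of~\cite{AS,ASb}.

An {\em ordered tree} is a rooted tree in which the children of each node are ordered
from left to right. Its degree is the number of non-root nodes, and it is {\em planted}
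if the root has exactly one child. Let $x\iten y$ be the tree formed by placing $x$ to
the left of $y$ and merging their roots. Ordered trees form a free monoid under $\iten$,
whose irreducibles are the planted trees. We call the irreducible factors
$x_1,\dots,x_k$ of $x$ its {\em branches}.

For $S\subseteq[k]=\{1,\dots,k\}$, let $x_S$ be the tree that keeps only the branches
indexed by $S$. For a function $f$ from $[k]$ to the nodes of a tree $y$, form
$x\tof y$ by merging the root of each $x_i$ with the node $f(i)$. The branches arriving
at a node keep their relative order and go to the left of its children in $y$.

\begin{defi}[\cite{GL89}]\label{D:GL}
The graded Hopf algebra $\GL$ has the ordered trees as a basis, with
\begin{equation}\label{E:GL}
 x\cdot y\ =\ \sum_f x\tof y\,,\qquad\quad
 \Delta(x)\ =\ \sum_{S\sqcup T=[k]}x_S\otimes x_T\,.
\end{equation}
\end{defi}

For trees of the same degree, put $x<y$ when $x$ has fewer branches than $y$.

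\begin{lem}\label{L:GL}
The ordered trees form a triangular basis of $\GL$.
\end{lem}

\begin{proof}
The number of branches of $x\tof y$ is that of $y$ plus the number of $i$ for which
$f(i)$ is the root. It is largest only when $f$ sends every $i$ to the root, and then
$x\tof y=x\iten y$.
\end{proof}

A {\em planar binary tree} is either a single leaf $\leaf$ or a pair $a\vee b$ of planar
binary trees joined at a new root. Its degree is one less than its number of leaves.
Define operators on these trees by
\[
 L_a(c):=a\vee c\qquad\text{and}\qquad R_b(c):=c\vee b\,.
\]
Following the path from the root of a tree $r$ to a chosen leaf expresses $r$ as a word
in these operators applied to that leaf. The right-most leaf gives a word in the $L$'s
alone, and the left-most leaf a word in the $R$'s alone.

If $s=L_{a_1}\cdots L_{a_k}(\leaf)$, let $s\iten t:=L_{a_1}\cdots L_{a_k}(t)$. This
grafts $t$ on the right-most leaf of $s$. Planar binary trees thus form a free monoid,
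with irreducibles $a\vee\leaf$. Let $\psi$ be the morphism to the monoid of ordered
trees defined recursively by the rule that $\psi(a\vee\leaf)$ is $\psi(a)$ with a new
root added below the old one. Each planted tree arises from exactly one smaller tree by
adding a root, so by induction $\psi$ is a degree-preserving isomorphism.

To {\em split} $r$ at a leaf, take the word of that leaf and apply its subword of $L$'s
and its subword of $R$'s separately to $\leaf$. The resulting trees $s$ and $t$ are the
two pieces into which the path cuts $r$. The Hopf algebra $\YSym$ has a
{\em fundamental} basis $F_r$ indexed by planar binary trees, and $\Delta(F_r)$ is the
sum of $F_s\otimes F_t$ over the splittings of $r$ at all its leaves. We will not need
its product.

The {\em Tamari order} is generated by declaring that a tree increases when a subtree
$(a\vee c)\vee b$ is replaced by $a\vee(c\vee b)$. In other words, it increases when
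$R_bL_a$ is replaced by $L_aR_b$.

\begin{lem}\label{L:YSym}
The dual basis $(F_r^*)$ of $\YSym^*$ is triangular for the Tamari order.
\end{lem}

\begin{proof}
The product $F_s^*\cdot F_t^*$ is the sum of the $F_r^*$ over the trees $r$ that split
into $(s,t)$. Each occurs once, because the degree of $s$ determines the leaf. The words
of these trees are the shuffles of the $L$-word of $s$ with the $R$-word of $t$. The
shuffle with all $L$'s first gives $s\iten t$, and it is reached from any other shuffle
by moves $R_bL_a\to L_aR_b$.
\end{proof}

For instance, $L_aR_bL_c(\leaf)$ splits into $s=L_aL_c(\leaf)$ and $t=R_b(\leaf)$, and
one move takes it to $L_aL_cR_b(\leaf)=s\iten t$.

The {\em monomial} basis of $\YSym$ is defined by $F_s=\sum_{t\geq s}M_t$
\cite{ASb}. Equivalently, the dual bases of $\YSym^*$ satisfy
\begin{equation}\label{E:monomial}
 M_t^*\ =\ F_t^*+\sum_{s<t}F_s^*\,.
\end{equation}

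\begin{thm}[{\cite[Theorem 2.5]{AS}}]\label{T:ordered}
The assignment
\[
 \overline{M_t^*}\ \longmapsto\ \psi(t)\,,\qquad
 \text{$t$ an irreducible planar binary tree,}
\]
extends uniquely to an isomorphism of graded Hopf algebras $\Psi:\gr(\YSym)^*\to\GL$.
\end{thm}

\begin{proof}
Let $t$ range over the irreducible trees. By Lemma~\ref{L:YSym} and~\eqref{E:monomial},
Lemma~\ref{L:free} applies to the elements $M_t^*$ of $\YSym^*$. So $\gr(\YSym)^*$ is
the tensor Hopf algebra on the $\overline{M_t^*}$, by Lemma~\ref{L:gr}.

By Lemma~\ref{L:GL}, Lemma~\ref{L:free} also applies to the planted trees $\psi(t)$ in
$\GL$. They are primitive by~\eqref{E:GL}, so $\GL$ is the tensor Hopf algebra on them.
The assignment is a degree-preserving bijection between the two families of generators.
\end{proof}

\begin{rem}\label{R:notation}
Our $\overline{M_t^*}$ is the element written $M_t^*$ in~\cite{AS}. There, $M_r$ is
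regarded as a class in $H^{(k)}/H^{(k-1)}$, where $H=\YSym$ and $k$ is the number of
irreducible factors of $r$, and the dual basis is taken in $\gr(H)^*$. For $t$
irreducible, that dual basis element extracts the coefficient of $M_t$ in length $1$ and
vanishes in all other lengths, which is the definition of $\overline{M_t^*}$. The same
holds for permutations below.
\end{rem}

\section{The Hopf algebras of heap-ordered trees and permutations}\label{S:heap}

We now run the same argument for $\HGL$ and $\SSym^*$. The one new feature is that an
irreducible tree may fail to be primitive.

A {\em heap-ordered tree} of degree $n$ is a tree on the nodes $0,1,\dots,n$, rooted at
$0$, in which every child is larger than its parent. Siblings are drawn in decreasing
order from left to right, so there is an underlying ordered tree, and ``branch'' refers
to that tree. To form $x\iten y$ and $x\tof y$, first add the degree of $y$ to the
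non-root labels of $x$. To form $x_S$, relabel the surviving nodes by $0,1,2,\dots$,
keeping their relative order.

\begin{defi}[\cite{GL89}]\label{D:HGL}
The graded Hopf algebra $\HGL$ has the heap-ordered trees as a basis, with product and
coproduct given by~\eqref{E:GL}.
\end{defi}

For permutations $u$ of $[p]$ and $v$ of $[q]$, written as words, let $u\iten v$ be the
word $u$ with $q$ added to each letter, followed by $v$. Permutations form a free monoid
under $\iten$. The irreducible factors are found by cutting wherever all letters on the
left exceed all letters on the right.

Read the non-root labels of a heap-ordered tree in preorder: each node comes before its
subtrees, and these are read from left to right. The resulting permutation determines
the tree, since the parent of a letter is the nearest smaller letter to its left, or $0$
if there is none. There are $n!$ heap-ordered trees of degree $n$, as node $i$ may have
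any of $i$ parents. Hence reading is a bijection, and it visibly respects $\iten$. Its
inverse $\phi$ is a degree-preserving isomorphism from the free monoid of permutations
to the monoid of heap-ordered trees.

The Hopf algebra $\SSym$ has a {\em fundamental} basis $F_w$ indexed by permutations,
with
\[
 \Delta(F_w)\ =\ \sum_{p=0}^n F_{\st(w_1\cdots w_p)}\otimes F_{\st(w_{p+1}\cdots w_n)}\,,
\]
where $\st$ replaces a word by the permutation with the same relative order. Again we
will not need the product. An {\em inversion} of $w$ is a pair of positions $i<j$ with
$w_i>w_j$, and the {\em weak order} compares permutations of $[n]$ by inclusion of their
sets of inversions. The monomial basis of $\SSym$ is defined by~\eqref{E:monomial}, with
the weak order in place of the Tamari order~\cite{ASa}.

\begin{lem}\label{L:SSym}
The heap-ordered trees, ordered by number of branches, form a triangular basis of
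$\HGL$. The dual basis $(F_w^*)$ of $\SSym^*$ is triangular for the weak order.
\end{lem}

\begin{proof}
For the first claim, the proof of Lemma~\ref{L:GL} applies unchanged. For the second,
$F_u^*\cdot F_v^*$ is the sum of the $F_w^*$ over those $w$ whose first $p$ letters
standardize to $u$ and whose remaining letters standardize to $v$. These $w$ all have the
same inversions inside each of the two blocks. One of them is $u\iten v$, in which every
pair $i\leq p<j$ is an inversion, so it is the largest.
\end{proof}

In characteristic $0$, the {\em first Eulerian idempotent} is the convolution logarithm
$\euler=\log(\id)=\sum_{m\geq1}\frac{(-1)^{m-1}}{m}\pi^{\ast m}$. On a tree $x$ with
$k\geq1$ branches, \eqref{E:GL} gives
\begin{equation}\label{E:euler}
 \euler(x)\ =\ \sum_{(S_1,\dots,S_m)}\frac{(-1)^{m-1}}{m}\;x_{S_1}\cdots x_{S_m}\,,
\end{equation}
summed over the ordered partitions of $[k]$ into any number $m$ of non-empty blocks. The
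next lemma is a case of a well-known fact~\cite{Pat,Sch94}. For completeness we include
the classical argument that the logarithm of a group-like element is primitive;
compare~\cite[Chapter 3]{Re93}.

\begin{lem}\label{L:euler}
Let $\ch(\field)=0$. The element $\euler(x)$ is primitive and lies in
$x+\bigl((\HGL)_+\bigr)^2$.
\end{lem}

\begin{proof}
The term of~\eqref{E:euler} with $m=1$ is $x$, which gives the second claim. For the
first, extend scalars to $\field[z_1,\dots,z_k]/(z_1^2,\dots,z_k^2)$ and put
\begin{equation}\label{E:g}
 g\ :=\ \sum_{S\subseteq[k]}z_S\,x_S\,,\qquad\text{where }z_S:=\prod_{i\in S}z_i\,.
\end{equation}
Since $z_Sz_T=0$ unless $S$ and $T$ are disjoint, \eqref{E:GL} says that
$\Delta(g)=g\otimes g$. As $g-1$ is nilpotent and $g\otimes1$ commutes with
$1\otimes g$, we get $\Delta(\log g)=\log g\otimes1+1\otimes\log g$. The coefficient of
$z_1\cdots z_k$ in $\log g$ is~\eqref{E:euler}.
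\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{AS}}]\label{T:heap}
Let $\ch(\field)=0$. The assignment
\[
 \overline{M_w^*}\ \longmapsto\ \euler\bigl(\phi(w)\bigr)\,,\qquad
 \text{$w$ an irreducible permutation,}
\]
extends uniquely to an isomorphism of graded Hopf algebras $\Phi:\gr(\SSym)^*\to\HGL$.
\end{thm}

\begin{proof}
Let $w$ range over the irreducible permutations. By Lemma~\ref{L:SSym}
and~\eqref{E:monomial}, Lemma~\ref{L:free} applies to the elements $M_w^*$ of $\SSym^*$.
So $\gr(\SSym)^*$ is the tensor Hopf algebra on the $\overline{M_w^*}$, by
Lemma~\ref{L:gr}.

By Lemmas~\ref{L:SSym} and~\ref{L:euler}, Lemma~\ref{L:free} also applies to the
primitive elements $\euler(\phi(w))$, so $\HGL$ is the tensor Hopf algebra on them. The
assignment is a degree-preserving bijection between the two families of generators.
\end{proof}

This completes the proof of the two theorems of Aguiar and Sottile. The characteristic
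entered only through Lemma~\ref{L:euler}, and the denominators there can be avoided.
Following the formula of Lauve and Mastnak for set partitions~\cite{LM}, put
\[
 \dd(x)\ :=\ \sum_{\substack{(S_1,\dots,S_m)\\ 1\in S_1}}(-1)^{m-1}\,x_{S_1}\cdots x_{S_m}\,,
\]
summed over the ordered partitions of $[k]$ into non-empty blocks, the first of which
contains $1$. For example, writing $[w]$ for the tree $\phi(w)$,
\begin{align*}
 \euler([213])\ &=\ [213]-\tfrac12\bigl([1]\cdot[12]+[12]\cdot[1]\bigr)\,,\\
 \dd([213])\ &=\ [213]-[1]\cdot[12]\ =\ [213]-[312]-[132]-[123]\,.
\end{align*}

\begin{thm}\label{T:anyfield}
Over any field, the assignment $\overline{M_w^*}\mapsto\dd(\phi(w))$, for $w$
irreducible, extends uniquely to an isomorphism of graded Hopf algebras
$\gr(\SSym)^*\to\HGL$.
\end{thm}

\begin{proof}
The term of $\dd(x)$ with $m=1$ is $x$, so the proof of Theorem~\ref{T:heap} applies once
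we know that $\dd(x)$ is primitive. Write the element~\eqref{E:g} as $g=g_0+z_1g_1$,
where $g_0$ and $g_1$ do not involve $z_1$. From $\Delta(g)=g\otimes g$ we obtain
\[
 \Delta(g_0)=g_0\otimes g_0\qquad\text{and}\qquad
 \Delta(g_1)=g_1\otimes g_0+g_0\otimes g_1\,.
\]
Hence $g_1g_0^{-1}=\sum_{j\geq0}g_1(1-g_0)^j$, a finite sum, is primitive. Its
coefficient of $z_2\cdots z_k$ is $\dd(x)$.
\end{proof}

The graded dual of a tensor Hopf algebra is a shuffle Hopf algebra. So the structure
with which the proof in~\cite{AS} begins appears here as a consequence.

\begin{cor}\label{C:tensor}
Over any field, $\GL$ and $\HGL$ are tensor Hopf algebras, and $\gr(\YSym)$ and
$\gr(\SSym)$ are shuffle Hopf algebras.
\end{cor}

\begin{rem}
In positive characteristic, freeness and cocommutativity alone do not imply
Theorem~\ref{T:anyfield}. The Hopf algebra of non-commutative symmetric functions is
cocommutative and free on generators $h_1,h_2,\dots$, with
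$\Delta(h_n)=\sum_{i+j=n}h_i\otimes h_j$ and $h_0=1$. In characteristic $2$ its primitive
elements of degree $2$ are the multiples of $h_1^2$, so it is not generated by primitive
elements.
\end{rem}

\end{document}
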